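\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Sharp tails for the inradius and outradius\\ of a planar Brownian loop capturing a large area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\enc{{\rm enc}}
\def\conv{{\rm conv}}
\def\diam{{\rm diam}\,}
\def\rin{{\rm R}_{\rm in}}
\def\rout{{\rm R}_{\rm out}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\A{\mathcal{A}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Condition a planar Brownian loop of duration $T$ to enclose area at least $\pi T^2$. Hammond and Peres bounded the probability that its inradius or outradius differs from $T$ by $T^{2/3+\epsilon}$, for $0<\epsilon<1/6$. We find the exponential rates of these probabilities in closed form, for deviations from just above $\sqrt{T\log T}$ to macroscopic size. The rate for the inradius is attained by a stadium, and that for the outradius by a lens. For the outradius we determine the probability itself, up to a factor $1+o(1)$, for all deviations between $T^{2/3+\epsilon}$ and any multiple of $T$.

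\section{Introduction}

Let $B:[0,T]\to\mathbb R^2$ be a planar Brownian bridge from the origin to itself. For a planar path $\gamma$, let $\enc(\gamma)$ be the compact set formed by its range and the bounded components of the complement. The inradius $\rin(\gamma)$ is the largest radius of a disk contained in $\enc(\gamma)$, and the outradius $\rout(\gamma)$ is the smallest radius of a disk containing it. We write $|\cdot|$ for area, and $X$ for the loop $B$ conditioned on $|\enc(B)|\ge\pi T^2$.

Hammond and Peres \cite{HP} studied $X$ as a model of a phase boundary, following a suggestion of Shlosman. Their main theorem states that, for $u=T^{2/3+\epsilon}$ with $\epsilon\in(0,1/6)$ and $T$ large,
\begin{equation}\label{hp}
\PP\big(\rin(X)<T-u\big)\le e^{-cu^2/T},\qquad
\PP\big(\rout(X)>T+u\big)\le e^{-\hat cu^2/T},
\end{equation}
for any $c<\pi^2/32$ and $\hat c<\pi^2/2^9$. Our aim is to evaluate these two probabilities.

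\begin{theorem}\label{tin}
As $T\to\infty$, uniformly in $r\in(0,1)$,
\[
\log\PP\big(\rin(X)<rT\big)=-\frac{\pi^2}{2}\Big(\frac1r-r\Big)^2T
+O\Big(r^{-2}\,T^{1/3}\log^{2/3}(T/r)\Big).
\]
If $u=(1-r)T$ is at most $T^{0.68}$, the error is $O(\log T+u^3/T^2)$.
\end{theorem}

For the outradius, consider the symmetric lens of area $\pi$ whose two circular arcs meet their common chord at angle $\phi\in(0,\pi/2]$. The radius of its arcs, its outradius and its perimeter are
\begin{equation}\label{lens}
R_*=\Big(\frac{\pi}{2\phi-\sin2\phi}\Big)^{1/2},\qquad R=R_*\sin\phi,\qquad v=4\phi R_*.
\end{equation}
The map $\phi\mapsto R$ is a decreasing bijection onto $[1,\infty)$, so all of these are functions of $R$. Put
\[
J(R)=v^2/2-2\pi^2,\qquad \mu=2v\cos\phi,\qquad
\kappa=\lim_{t\to\infty}\frac{1}{2t}\,\EE\big|\enc\big(W^{+}[0,t]\big)\big|,
\]
where $W^+$ is planar Brownian motion with unit drift. We show below that this limit exists and is finite.

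\begin{theorem}\label{tout}
Fix $M>1$ and $\epsilon>0$. Uniformly in $1+T^{-1/3+\epsilon}\le R\le M$,
\[
\PP\big(\rout(X)>RT\big)=\big(1+o(1)\big)\,
\frac{e^{-(2\pi-4\phi)\kappa}\,\mu^{5/2}}{8\sqrt{2R(1-\phi\cot\phi)}}\;T\,e^{-J(R)T}.
\]
Uniformly in $1\le R\le M$, the logarithm of this probability is $-J(R)T+O(\log T)$.
\end{theorem}

When $R\to1$ the constant $\kappa$ drops out, and everything is explicit.

\begin{corollary}\label{cor}
If $u/\sqrt{T\log T}\to\infty$ and $u/T\to0$, then both probabilities in \eqref{hp} equal $\exp\{-(2\pi^2+o(1))u^2/T\}$. If also $u\ge T^{2/3+\epsilon}$ for a fixed $\epsilon>0$, then
\[
\PP\big(\rout(X)>T+u\big)=\big(1+o(1)\big)\,\frac{\pi^5}{2}\,\frac{u^{5/2}}{T^{3/2}}\,e^{-J(1+u/T)\,T}.
\]
\end{corollary}

Thus \eqref{hp} holds for every $\epsilon\in(-1/6,1/3)$, and the supremum of the admissible values of both $c$ and $\hat c$ is $2\pi^2$.

\medskip\noindent{\bf An outline of the proofs.}
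L\'evy's formula describes the signed area $\A(B)$ exactly, also when the loop is pinned at several times. Proposition \ref{pexc} makes it applicable. It shows that $|\enc(B)|=|\A(B)|+\kappa T+o(T)$, even on the exponentially rare event that both area and outradius are large. An inequality for triangles then lets us replace the outradius by half the diameter. The joint tail of $\A(B)$ and the diameter is computed by rooting the loop near an end of its diameter.

The inradius presents a different difficulty. It is not a continuous function of the path, and the outer boundary need not be traced in chronological order. We prove a Bonnesen inequality for a polygon with few vertices on the outer boundary. We then convert this polygon, with a bounded factor more vertices, into a chronologically inscribed one that is no shorter.

\medskip\noindent{\bf Remark.}
We identify $\mathbb R^2$ with $\mathbb C$. Times lie on the circle $\mathbb R/T\mathbb Z$, with distance $\|s-t\|$. Up to translation, the law of $B$ is invariant under shifts of time. We always take $T$ large. Positive constants $c,C$ may depend on $M$ and change from line to line. An event is \emph{very likely} if its complement has probability $O(T^{-n})$ for every $n$.

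\subsection{Comparisons and a heuristic argument}

Gaussian fluctuations about the limit shape of an area-constrained random walk were found by Dobrushin and Hryniv \cite{DH}. The local roughness of droplets and walks is studied in \cite{Al,Ha,DP}, and large deviations for convex hulls of planar walks and Brownian motions in \cite{AV}. These papers do not treat the radii of $X$, and we know of no published improvement of \eqref{hp}.

From \cite{HP} we take the use of an inscribed polygon with about $T^{1/3}$ sides, whose energy has a $\chi^2$ law. The extremal roles of the stadium and the lens are classical: see \cite{Os} for Bonnesen's inequality, and Favard \cite{Fa}. We prove the variants that we need. The rooting argument for the diameter adapts the change-of-measure method described by Dieker and Yakir \cite{DY}.

Theorem \ref{tin} falls short of an asymptotic equivalent, and we do not expect a polynomial prefactor there. Heuristically, inscribed disks must be blocked about once per length $T^{2/3}$ along the flat sides of the stadium. This suggests a term of order $uT^{-2/3}$ in the exponent, which for fixed $r$ would match our error up to the logarithm. We do not prove this.

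\section{Understanding how the process $X$ deviates}

\subsection{The macroscopic profiles}

For a path $\gamma$, let $\A(\gamma)$ be the signed area of $\gamma$ closed by its chord. For Brownian paths this is L\'evy's stochastic area. Let $0<\lambda t<2\pi$. Among paths of duration $t$ joining two points at distance $d$,
\begin{equation}\label{action}
\min\Big\{\frac12\int|\dot\gamma|^2-\lambda\A(\gamma)\Big\}=\frac{\lambda d^2}{4}\cot\frac{\lambda t}{2}.
\end{equation}
Indeed, the functional is strictly convex by Wirtinger's inequality, and its critical point is the anticlockwise circular arc of angular velocity $\lambda$.

We use the notation \eqref{lens} for $\phi(M)\le\phi\le0.6\pi$, and set $\lambda=4\phi/T$. Direct calculation gives
\begin{gather}
\mu=2\lambda RT\cot\phi,\qquad \lambda\pi T^2+\mu RT=v^2T/2,\label{ids}\\
R=1-\frac{2\theta}{\pi}+O(\theta^2),\qquad \frac{v^2}2=2\pi^2+8\theta^2+O(|\theta|^3)\qquad\text{for }\phi=\frac\pi2+\theta,\label{taylor}\\
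\cot(\phi+y)+\cot(\phi-y)=2k(y)\cot\phi,\qquad k(y):=\frac{\sin^2\phi}{\sin^2\phi-\sin^2y}.\label{twocot}
\end{gather}
For $1\le R\le M$, the quantities $\mu$, $\cos\phi$ and $R-1$ are comparable.

For a triangle $\Delta$ with sides $d_i$ and opposite angles $A_i$, and for $x\in(0,\pi)^3$, define
\[
F(\Delta,x)=\frac14\sum_i d_i^2\cot x_i-|\Delta|.
\]

\begin{lemma}\label{ltri}
{\rm(i)} If $\sum x_i=\pi$, then $F\ge0$.

{\rm(ii)} Suppose that $\Delta$ lies in a disk of radius $\rho$, that $\sum x_i\ge\pi$, and that all $x_i\le\pi/2+\theta$, where $0\le\theta<\pi/2$. Then $F\ge-\rho^2(\sum x_i-\pi)/\cos^2\theta$.

{\rm(iii)} Suppose that $\sum x_i=2\phi<\pi$ and that all $A_i\le\pi/2-\alpha$, where $0\le\alpha\le c\cos\phi$. If $\Delta$ has circumradius $R'$, then $F\ge R'^2(2\cot\phi+c\alpha\cos^2\phi)$.
\end{lemma}

\begin{proof}
By continuity, we may take $\Delta$ non-degenerate. Part (i) is the Neuberg--Pedoe inequality. By the cosine rule,
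\[
4F\sin x_3=d_1^2\frac{\sin x_2}{\sin x_1}+d_2^2\frac{\sin x_1}{\sin x_2}-2d_1d_2\cos(A_3-x_3)\ge0.
\]

(ii) The numbers $a_i=\arcsin(d_i/2\rho)$ have sum at most $\pi$. Indeed, if $\Delta$ is not obtuse then $a_i\le A_i$. If $A_1$ is obtuse, then $d_2^2+d_3^2\le4\rho^2$, so $a_2+a_3\le\pi/2$. Decrease those $x_i$ that exceed $a_i$, never going below $a_i$, until the sum is $\pi$. Along the way, $F$ increases at rate $d_i^2/(4\sin^2x_i)\le\rho^2/\cos^2\theta$. Now apply (i).

(iii) By scaling, take $R'=R$. We may assume that $x$ minimises $F$ subject to $\sum x_i=2\phi$. The minimum is attained in the interior, so $d_i/\sin x_i$ does not depend on $i$. If $x_1>\pi/2$, then $x_2+x_3<\pi-x_1<\pi/2$. This would give $\sin^2x_1>\sin^2x_2+\sin^2x_3$, and $\Delta$ would be obtuse. Hence all $x_i\le\pi/2$.

For $d\le2R_*$,
\[
\psi(d):=\min_{0<x\le\pi/2}\Big(\frac{d^2}4\cot x+R_*^2x\Big)=\int_0^d\sqrt{R_*^2-s^2/4}\;ds .
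\]
Since $|\Delta|=\frac12R^2\sum\sin2A_i$, we obtain $F\ge\sum g(A_i)-2\phi R_*^2$, where $g(A)=\psi(2R\sin A)-\frac12R^2\sin2A$. One checks that
\[
2g(\pi/2)-2\phi R_*^2=2R^2\cot\phi,\qquad g'=R_*^2-\omega^2,\qquad
\omega(A):=\sqrt{R_*^2-R^2\sin^2A}-R\cos A.
\]
Here $\omega\ge0$ and $0\le\omega'\le R$. So $g$ is concave, and $\sum g(A_i)\ge2g(\pi/2-\alpha)+g(2\alpha)$. Therefore
\[
F\ge2R^2\cot\phi+2\alpha\big(\omega(\pi/2-\alpha)^2-\omega(2\alpha)^2\big).
\]
As $\omega(\pi/2)-\omega(0)=R_*(\cos\phi+\sin\phi-1)\ge c\cos\phi$, the claim follows.
\end{proof}

A consequence is a form of Favard's inequality. If a compact convex set $K$ has perimeter $L_0$ and outradius $R'$, and $\phi\le\pi/2$, then
\begin{equation}\label{favard}
\frac{L_0^2}{2T}\ge\lambda\big(|K|+2R'^2\cot\phi\big).
\end{equation}
To see this for $\phi<\pi/2$, traverse $\partial K$ at constant speed in time $T$. The circumscribed circle meets $K$ at two antipodal points or at the vertices of an acute triangle. Apply \eqref{action} to the arcs between these points, and then use \eqref{twocot} or Lemma \ref{ltri}(iii). The case $\phi=\pi/2$ follows by continuity.

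Next comes a form of Bonnesen's inequality. A \emph{triangulation} of a closed polygon with $n$ vertices, not necessarily simple, is a system of $n-2$ triangles that is combinatorially a triangulation of a convex $n$-gon. Put $\Lambda(A,\rho)=\inf_{0<s\le\rho}(A/s+\pi s)$.

\begin{lemma}\label{lbon}
Let a closed polygon with distinct vertices have length $L$. Suppose that it has a triangulation of total unsigned area $A$, each of whose triangles lies in a disk of radius $\rho$. Then $L\ge\Lambda(A,\rho)$.
\end{lemma}

\begin{proof}
Let $s=\min(\rho,L/2\pi)$ and $Y=L/2s\ge\pi$. Set $x(y)=\min(y,\pi/2)+(y-Y+\pi/2)_+$, so that $x(y)+x(Y-y)=\pi$. The vertices of a triangle cut the polygon into arcs of lengths $2sy_i$. Attach $x_i=x(y_i)$ to the corresponding sides.

If $Y=\pi$, or if some $y_i\ge Y-\pi/2$, then $\sum x_i=\pi$. Otherwise $s=\rho$, all $x_i\le\pi/2$, and $\sum x_i\ge\pi$. In both cases Lemma \ref{ltri} gives $F+s^2(\sum x_i-\pi)\ge0$.

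Sum this over the $n-2$ triangles. Each of the $n-3$ diagonals contributes $\pi s^2$, because its two cotangents cancel. A side of length $2sy$ has $y\le\pi/2$, and contributes $s^2y^2\cot y+s^2y\le2s^2y$. Hence $sL\ge A+\pi s^2$.
\end{proof}

\subsection{Tools for the proofs}

Let $p_t(d)=(2\pi t)^{-1}e^{-d^2/2t}$. For a Brownian bridge $\gamma$ of duration $t$ between points at distance $d$, L\'evy's formula \cite{Le} states that
\begin{equation}\label{levy}
p_t(d)\,\EE e^{\lambda\A(\gamma)}=\frac{\lambda}{4\pi\sin(\lambda t/2)}\exp\Big\{-\frac{\lambda d^2}{4}\cot\frac{\lambda t}{2}\Big\},\qquad 0<\lambda t<2\pi.
\end{equation}
In particular $\PP(\A(B)\ge a)=1/(1+e^{2\pi a/T})$. By the Cameron--Martin theorem, the bridge weighted by $e^{\lambda\A}$ is the minimiser in \eqref{action} plus a Brownian loop weighted by $e^{\lambda\A}$. This weighted loop is a centred Gaussian process.

The \emph{mesh} is the set of multiples of $T/N$, where $N=2\lceil T^{10}\rceil$. Let $\mathcal M$ be the event that $\sup|B|\le T^2$ and that $|B(s)-B(t)|\le T^{-3}$ whenever $\|s-t\|\le2T/N$. Gaussian tail bounds give $\PP(\mathcal M^c)\le e^{-T^2}$.

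\begin{lemma}\label{lpin}
Suppose that on an event $E\subseteq\mathcal M$ there are two or three distinct mesh times with the following properties. Their gaps $t_i$ satisfy $x_i:=\lambda t_i/2\le\pi-1/T$, and the positions of $B$ at these times satisfy $F\ge f$. (For two times, $F=\frac14d^2(\cot x_1+\cot x_2)$.) Then, for every $a$,
\[
\PP\big(E,\ \A(B)\ge a\big)\le T^Ce^{-\lambda(a+f)}.
\]
\end{lemma}

\begin{proof}
There are at most $T^C$ choices of the times. For each, bound the indicator of $\A(B)\ge a$ by $e^{\lambda(\A(B)-a)}$ and apply \eqref{levy} to each gap. The resulting integrand is at most $T^Ce^{-\lambda(a+F)}$. The positions range over a set of volume at most $T^C$.
\end{proof}

With two pins we need more precision. Let $Q_{t,\ell}$ be the law of $B$ given $B(t)=\ell>0$, weighted by $e^{\lambda\A(B)}$ and normalised. Put $y=\lambda t/2-\phi$, and assume that $\phi\pm y\in(0,\pi)$. By \eqref{twocot} and \eqref{levy}, any rotation invariant $G\ge0$ satisfies
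\begin{equation}\label{twopin}
\EE\big[Ge^{\lambda\A(B)}\big]=\int_0^\infty q(t,\ell)\,Q_{t,\ell}[G]\,d\ell,\qquad
q(t,\ell)=\frac{T\lambda^2\ell\,k(y)}{4\sin^2\phi}\,e^{-\frac12\lambda\ell^2k(y)\cot\phi}.
\end{equation}
Under $Q_{t,\ell}$ we have $B=h+\beta$. Here $h$ consists of two circular arcs, and $\beta$ consists of two independent weighted loops whose law does not involve $\ell$. Let $\sigma(s)$ be the distance from the time $s$ to $\{0,t\}$.

\begin{lemma}\label{lllt}
Let $|y|\le T^{-1/3}$, $|\ell-2RT|\le T^{1/3}$ and $a=\pi T^2+O(T)$. Then $\beta=\beta'+Z\nu$, where $Z$ is standard normal and independent of $\beta'$, and $\nu$ is deterministic with $|\nu(s)|\le CT^{-1/2}\sigma(s)$. None of $\beta',Z,\nu$ depends on $\ell$. There is a very likely event $\mathcal G$, determined by $\beta'$, on which
\begin{gather}
|\beta'(s)|\le\max\{1,\sigma(s)\}^{1/2}\log T\quad\text{for all }s,\label{noise}\\
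Q_{t,\ell}\Big[e^{-\lambda(\A(B)-a)};\ \A(B)\ge a,\ |Z|\le\log T\ \Big|\ \beta'\Big]=\frac{1+o(1)}{\lambda\sqrt{2\pi V}},\label{llt}
\end{gather}
where $V=T^3R_*^2(1-\phi\cot\phi)$.
\end{lemma}

\begin{proof}
Expand $\A(B)=\A(h)+\sqrt{V'}Z+\A(\beta)$, where the middle term is the part linear in $\beta$ and $V'$ is its variance. Put $\nu={\rm Cov}(\beta,Z)$. As $h$ is proportional to $\ell$, neither $Z$ nor $\nu$ involves $\ell$.

Differentiating the mean of $Q_{t,\ell}$ in $\lambda$, with $t$ and $\ell$ fixed, gives $\partial_\lambda h=\sqrt{V'}\nu$. Hence $V'=\partial_\lambda\A(h)$. From
\[
\A(h)=\frac{\ell^2}{4}\sum_{x=\phi\pm y}\frac{x-\sin x\cos x}{\sin^2x}
\]
we get $V'=(1+o(1))V$ and $\A(h)=\pi T^2+O(T^{4/3})$. Also $|\partial_\lambda\dot h|\le CT$, so that $|\dot\nu|\le CT^{-1/2}$.

Let $\mathcal G$ be the event that \eqref{noise} holds and that $|\A(\beta'+z\nu)|\le T^{1.1}$ for all $|z|\le\log T$. By \eqref{levy}, the density of $\beta$ with respect to two Brownian loops is bounded in $L^{3/2}$. So $\mathcal G$ is very likely, by H\"older's inequality.

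On $\mathcal G$, the area $\A(B)$ is a quadratic polynomial in $Z$ with derivative $(1+o(1))\sqrt V$ on $|Z|\le\log T$. It takes the value $a$ at some $Z=o(1)$. Since $\lambda\sqrt V\to\infty$, integration over $Z$ gives \eqref{llt}.
\end{proof}

We now compare enclosed and signed area. We use two facts of plane topology, due to Eilenberg and Borsuk \cite[Chapter IV]{Bu}. First, a point $z$ outside a compact set $K$ lies in the unbounded component of $K^c$ if and only if $\zeta\mapsto\zeta-z$ has a continuous logarithm on $K$. Second, if $K^c$ is connected, then every continuous map $K\to\mathbb C\setminus\{0\}$ has a continuous logarithm. The first fact shows that, for $z$ off the range of a path $\gamma$,
\begin{equation}\label{eil}
z\in\enc(\gamma)\iff\text{some closed subpath of $\gamma$ has non-zero winding number about $z$.}
\end{equation}
The closed subpaths of $W^+$ that straddle a given time $s$ lie in a disk about $W^+(s)$ whose radius has an exponential tail, uniformly in $s$. By \eqref{eil}, the function $t\mapsto\EE|\enc(W^+[0,t])|+C$ is therefore subadditive. So $\kappa$ exists and is finite. By scaling, any non-zero drift gives the same limit.

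\begin{lemma}\label{llln}
Fix $\theta,\eta\in(0,1)$. Divide the time circle into at most $2T^{1/3}$ intervals of length at least $T^{1/2}$. Let $h$ be an anticlockwise closed curve, linear on each interval, with
\begin{equation}\label{bilip}
\theta\|s-t\|\le|h(s)-h(t)|\le\|s-t\|/\theta\quad\text{for all }s,t.
\end{equation}
Let $\gamma=h+\beta$, where $\beta$ consists of independent Brownian loops on the intervals. Then, with $c=c(\theta)$,
\[
\PP\Big(\big|\,|\enc(\gamma)|-\A(\gamma)-\kappa T\,\big|>\eta T\Big)\le e^{-cT^{2/5}}.
\]
\end{lemma}

\begin{proof}
Put $b=T^{1/100}$ and $\delta=\theta/100$. Cut each interval into \emph{blocks} of length between $b^3$ and $2b^3$.

\emph{Step 1: irregular times.} Fix a set of at most $3T$ times, with gaps at most $1$, that includes the ends of the blocks. An arc $I$ with ends in this set is \emph{wild} if $|I|\ge b$ and $\diam\beta(I)\ge\delta|I|/2$. We claim that, outside an event of probability $e^{-cT^{2/5}}$,
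\begin{equation}\label{wild}
\sum\diam\beta(I)\le T^{2/5}\quad\text{for every family of non-overlapping wild arcs.}
\end{equation}
Write the increments of $\beta$ as those of $W-\overline W$, where $W$ is a Brownian motion and $\overline W$ interpolates it linearly on each interval. Except with probability $e^{-c\sqrt T}$, the function $\overline W$ is $\delta/4$-Lipschitz. A wild arc then has $\diam W(I)\ge\frac12\diam\beta(I)\ge\delta|I|/4$. For small $c$,
\[
\EE\big[e^{c\,\diam W(I)};\ \diam W(I)\ge\delta|I|/4\big]\le e^{-cb}.
\]
By independence, the sum over all families of the corresponding product expectations is at most $(1+e^{-cb})^{9T^2}\le2$. Markov's inequality gives \eqref{wild}, which we assume through Step 2.

Call a time $t$ \emph{tame} if $|\beta(s)-\beta(t)|\le\delta\max(b,\|s-t\|)$ for all $s$. Every other time lies in a wild arc. A block is \emph{good} if all its times are tame, and \emph{bad} otherwise. By \eqref{wild} and Vitali's covering lemma, the bad blocks have total length at most $CT^{2/5}b^3=CT^{0.43}$. The sum of the diameters of $\gamma$ over the bad blocks obeys the same bound, by \eqref{wild} applied to the wild blocks.

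\emph{Step 2: reduction to a sum over blocks.} A \emph{segment} is a good block or a maximal run of bad blocks. The ends of segments are tame. Let $g$ be $h$ plus the linear interpolation of $\beta$ between these ends. The interpolation is $\delta$-Lipschitz, so $g$ is an anticlockwise Jordan curve with $|g(s)-g(t)|\ge\theta\|s-t\|/2$. On a good block, $g$ is the chord of $\gamma$.

Let $e(t)$ be the distance from $t$ to the nearest end of a segment. The closed disk $D_t$ with centre $g(t)$ and radius $2\delta(b+e(t))$ contains $\gamma(t)$. If $s$ and $t$ lie in different segments, then $e(s)+e(t)\le\|s-t\|$, and so
\begin{equation}\label{sep}
D_s\cap D_t\ne\emptyset\quad\Longrightarrow\quad\|s-t\|\le b.
\end{equation}
Let $\mathcal X$ be the union of a disk of radius $Cb$ at each end of a segment and a disk of radius $C|I|$ at each bad run $I$. For $C$ large, it contains $D_t$ whenever $e(t)\le b$ or $t$ lies in a bad run. Its area is at most $CT/b+CT^{0.86}=o(T)$.

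Let $\gamma_j$ be the path on block $j$. Let $w_j$ be the winding number of $\gamma_j$ closed by its chord, and let $\chi_j$ be the indicator of the half-plane to the left of the chord. Define $f_j=1-\chi_j$ on $\enc(\gamma_j)$ and $f_j={\rm sgn}\,w_j$ elsewhere. Writing $w_g,w_\gamma$ for the winding numbers of $g,\gamma$, we claim that for almost every $z\notin\mathcal X$,
\begin{equation}\label{local}
{\bf 1}_{\enc(\gamma)}(z)-w_g(z)=\sum_{j\ {\rm good}}f_j(z).
\end{equation}
The union of the $D_t$ over a good block $j$ is convex, so it contains $\enc(\gamma_j)$ and the support of $w_j$. By \eqref{sep}, the shorter loop at any double point of $\gamma$ lies within one good block or within one disk of $\mathcal X$. By \eqref{eil}, $z\in\enc(\gamma)$ therefore holds exactly when $w_\gamma(z)\ne0$ or $z\in\enc(\gamma_j)$ for a good $j$.

If $z$ lies in no $D_t$, then $w_\gamma(z)=w_g(z)$ and both sides of \eqref{local} vanish. Otherwise, by \eqref{sep}, the times $t$ with $z\in D_t$ lie in a single good block $j$, and $g$ meets such a disk only in a diameter. Hence $w_g(z)=\chi_j(z)$ and $w_\gamma(z)=\chi_j(z)+w_j(z)$. This proves \eqref{local} if $z\in\enc(\gamma_j)$.

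If $z\notin\enc(\gamma_j)$, it suffices to show that $w_\gamma(z)\in\{0,1\}$. In $g$, replace the chord of block $j$ by $\gamma_j$. This path meets the rest of $g$ only within time $b$ of its ends. Erase the loops closed at the last meeting near its start and the first meeting near its finish. Replace what remains of $\gamma_j$ by a simple arc in its range. The erasures and this last replacement do not change the winding number about $z$. The result is a Jordan curve, which is anticlockwise because it agrees with $g$ away from block $j$. So \eqref{local} holds.

The polygon through the ends of all blocks differs from $g$ by closed curves of total length at most $CT^{0.43}$. Thus $\A(\gamma)=\A(g)+\sum_j\A(\gamma_j)+o(T)$. Also $\int|f_j|\le\pi(\diam\gamma_j)^2$, and at most two good $f_j$ are non-zero at any point. Integrating \eqref{local} gives
\[
|\enc(\gamma)|-\A(\gamma)=\sum_{\text{all }j}\xi_j+o(T),\qquad \xi_j:=\int f_j-\A(\gamma_j).
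\]

\emph{Step 3: concentration.} Treat odd and even blocks separately. In either class, the increments of $\gamma$ have joint density at most $C^{T^{1/3}}$ with respect to those of independent Brownian motions with drifts $\dot h$. Under the latter law, the $\xi_j$ are independent and $\EE e^{c|\xi_j|/b^6}\le2$.

Reflection in the chord preserves the law of $\gamma_j$, and turns $\xi_j$ into $|\enc(\gamma_j)|-\xi_j$. So $\EE\xi_j=\frac12\EE|\enc(\gamma_j)|$, which is $\kappa+o(1)$ times the length of the block. By Bernstein's inequality, the sum deviates from its mean by $\eta T/4$ with probability at most $e^{-\sqrt T}$. This absorbs the factor $C^{T^{1/3}}$.
\end{proof}

\begin{prop}\label{pexc}
Fix $\eta>0$, and let $1\le R\le M$. Outside an event of probability $\exp\{-v^2T/2-cT^{3/8}\}$, the conditions
\[
\max\big\{|\enc(B)|,|\A(B)|\big\}\ge\pi T^2-T^{4/3},\qquad \rout(B)\ge RT
\]
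imply $\big|\,|\enc(B)|-|\A(B)|-\kappa T\,\big|\le\eta T$. When $R=1$, the second condition may be omitted.
\end{prop}

\begin{proof}
Let $m=\lceil T^{1/3}\rceil$ and $\tau=T/m$. Call a partition of the time circle \emph{admissible} if it arises from the multiples of $\tau$ by adding at most three mesh times and removing at most three points. There are at most $T^C$ such partitions.

Given one, let $h$ be the linear interpolation of $B$, with side lengths $L_i$ and total length $L$. Let $L_0$ be the perimeter of $\conv\,h$. The pieces $\beta_i$ of $B-h$ are independent Brownian loops, independent of the increments of $h$. Put
\[
\mathcal E=\frac12\int|\dot h|^2,\qquad Y=\frac1\tau\sum_i\big(\sup|\beta_i|^2+|\A(\beta_i)|\big).
\]
Then $2\mathcal E$ is $\chi^2$ with at most $2m+4$ degrees of freedom, and $\EE e^{c_0Y}\le C^m$ for some $c_0>0$. The exponential Markov inequality with parameter $1-1/T$ gives
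\begin{equation}\label{chi}
\PP(\mathcal E+c_0Y\ge x)\le e^{-x+Cm\log T}\qquad\text{for }x\le CT.
\end{equation}
We may therefore assume that $\mathcal M$ occurs and that, for every admissible partition,
\begin{equation}\label{budget}
\mathcal E+c_0Y\le v^2T/2+T^{3/8}.
\end{equation}

\emph{Step 1: the polygon is nearly convex and has nearly constant speed.} Consider an admissible partition with $\rout(h)\ge RT-C$; if $R=1$, consider any admissible partition. As in \cite{HP}, a point of $\enc(B)\setminus\conv\,h$ is within $\sup|\beta_i|$ of the $i$th side for some $i$. Indeed, the ray from it pointing directly away from $\conv\,h$ meets the loop. By Cauchy--Schwarz, both $|\enc(B)|-|\conv\,h|$ and $|\A(B)-\A(h)|$ are at most
\[
\sum_i\big(2L_i\sup|\beta_i|+\pi\sup|\beta_i|^2+|\A(\beta_i)|\big)\le C\tau\big(\sqrt{TY}+Y\big)\le\lambda^{-1}\big(c_0Y/2+CT^{1/3}\big).
\]

Let $w$ be the winding number of $h$, and let $f=(|w|-1)_+$. On a generic line that $h$ crosses $n\ge2$ times, $f$ has variation at most $n-2$. By Crofton's formula, $f$ has total variation at most $L-L_0$. Sobolev's inequality gives $\|f\|_2\le(L-L_0)/\sqrt{4\pi}$. Since $|\conv\,h|\le L_0^2/4\pi$,
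\[
|\A(h)|\le|\conv\,h|+\|f\|_1\le|\conv\,h|+L_0(L-L_0)/4\pi.
\]
Combining these bounds with \eqref{favard}, \eqref{ids} and $\lambda\le2\pi/T$, we obtain
\[
\mathcal E\ge\frac{v^2T}{2}-\frac{c_0Y}2-CT^{1/3}+\frac{L(L-L_0)}{2T}+\frac12\int\Big(|\dot h|-\frac LT\Big)^2 .
\]
Comparison with \eqref{budget} yields $L=(v+o(1))T$, $|\conv\,h|\ge T^2$, and
\begin{equation}\label{slack}
\big|\mathcal E-v^2T/2\big|+(L-L_0)+\int\big(|\dot h|-L/T\big)^2\le CT^{3/8}.
\end{equation}

\emph{Step 2: choice of the partition.} If $R=1$, use the multiples of $\tau$. Otherwise, by Helly's theorem, there are three mesh times whose positions have outradius at least $RT-1$. Add them to the partition.

If two of them are within $T^{1/2}$, then by \eqref{slack} their positions are within $CT^{1/2}$. The longest side of the triangle is then at least $2RT-C$, and we keep only the two times of that side. By \eqref{slack} again, these are more than $T^{1/2}$ apart. Finally, remove any other partition point within $T^{1/2}$ of a kept time.

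The resulting partition satisfies \eqref{slack}, and its gaps are at least $T^{1/2}$. Hence $|\dot h|=v+o(1)$ everywhere.

\emph{Step 3: verification of \eqref{bilip}.} Times $s,t$ cut $h$ into two arcs of lengths $l_1,l_2$. Put $d=|h(s)-h(t)|$. The convex hulls of the arcs have perimeters $p_i\le l_i+d$ and support functions $H_i\ge0$ about $h(s)$. By Cauchy's formula, $p_i=\int H_i$ and $L_0=\int\max(H_1,H_2)$. Thus
\[
\sum_i(l_i+d-p_i)+\int\min(H_1,H_2)=L-L_0+2d.
\]
We claim that $\int\min(H_1,H_2)\ge c\min(p_1,p_2)$. Take on each arc a point $y_i$ farthest from $h(s)$, so that its distance is at least $p_i/2\pi$. The claim is clear if $y_1$ and $y_2$ subtend an angle at most $\pi-c$ at $h(s)$. If not, then since $|\conv\,h|\ge T^2$, one of the arcs has a point at distance $cT$ from the line through $h(s)$ and $y_1$. Use that point in place of the corresponding $y_i$.

It follows that $\min(l_1,l_2)\le C(d+T^{3/8})$, which gives \eqref{bilip} when $\|s-t\|\ge T^{1/2}/2$. In particular, the angles between adjacent sides are bounded below. This gives \eqref{bilip} for the remaining pairs.

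For each admissible partition, \eqref{chi} bounds the probability of \eqref{slack} by $\exp\{-v^2T/2+CT^{3/8}\}$. Given a polygon satisfying \eqref{bilip}, with gaps at least $T^{1/2}$, the conclusion of Lemma \ref{llln} or of its mirror image fails with probability at most $e^{-cT^{2/5}}$. A union bound over partitions completes the proof.
\end{proof}

Taking $R=1$ and using the law of $\A(B)$, we obtain the normalising constant:
\begin{equation}\label{norm}
\PP\big(|\enc(B)|\ge\pi T^2\big)=\big(2+o(1)\big)\,e^{2\pi\kappa}\,e^{-2\pi^2T}.
\end{equation}

\section{Proof of Theorem \ref{tin}}

A polygon is \emph{inscribed} in a closed path if its vertices are points of the path, taken in chronological order. In the next lemma, $C$ is an absolute constant.

\begin{lemma}\label{lins}
Let $\gamma$ be a closed path with $\rin(\gamma)<\rho$ and $|\enc(\gamma)|\ge A\ge\pi\rho^2$. Put $L_*=A/\rho+\pi\rho$. For each $\delta\in(0,1)$, some polygon inscribed in $\gamma$ has at most $CL_*/(\delta\rho)$ vertices and length at least $(1-C\delta^2)L_*$.
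\end{lemma}

\begin{proof}
Put $l=\delta\rho$. In Steps 1 and 2, we suppose that $\gamma$ is a smooth Jordan curve with $|\enc(\gamma)|>A$.

\emph{Step 1: a fine triangulation.} A sufficiently fine inscribed polygon $\Pi_0$ is simple and has area at least $A$. Each point inside it is within $\rho$ of a vertex. Moreover, the closed disk having a side as diameter contains no other vertex. The sides are therefore edges of a Delaunay triangulation of the vertices, and this triangulation restricts to the interior of $\Pi_0$.

All interior triangles have circumradius at most $\rho$, by the following standard argument. A non-obtuse triangle contains its circumcentre, and its open circumdisk contains no vertex, so the bound holds for it. The longest edge of an obtuse triangle is not a side of $\Pi_0$. The two angles opposite a Delaunay edge sum to at most $\pi$. So the triangle across this edge has at least the same circumradius and, if obtuse, has a strictly longer edge. Iterating, we reach a non-obtuse triangle.

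\emph{Step 2: coarsening.} Walk once around $\Pi_0$ from a base vertex. Whenever a side ends at distance at least $l$ from the base, mark it and make its end the new base. Mark the last side as well. If there are at least $L_*/l+1$ marks, the first $\lceil L_*/l\rceil+1$ bases give the required polygon. So assume that there are fewer.

Keep the triangles that have a marked side, together with the branch points of the subtree that they span in the dual tree. The vertices of the kept triangles form an inscribed polygon $\Pi_1$ with at most $CL_*/l$ sides. Each side spans an arc of $\Pi_0$ of diameter at most $2l$.

Each component of the discarded part of the tree adjoins at most two kept triangles. Hence $\Pi_1$ decomposes combinatorially into kept triangles and quadrilaterals $xx'y'y$, possibly with $x=x'$ or $y=y'$, in which
\[
|x-y|,\ |x'-y'|\le2\rho,\qquad |x-x'|,\ |y-y'|\le2l.
\]
Since $|x-y'|^2+|x'-y|^2=|x-y|^2+|x'-y'|^2+2(x'-x)\cdot(y'-y)$, one diagonal is at most $2\sqrt{\rho^2+l^2}$. Cut along it.

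The squared outradius of a triangle with sides $d_{ij}$ equals $\sum_{i<j}a_ia_jd_{ij}^2$, where $a_i$ are the barycentric coordinates of the centre of its smallest enclosing disk. For the new triangles, this is at most $\rho^2+2l^2$. So Lemma \ref{lbon} applies to $\Pi_1$ with radius $\rho'=(1+\delta^2)\rho$.

Let $A_1$ be the total area of the triangles. Let $\eta_i$ be the greatest distance of the $i$th arc of $\Pi_0$ from the line of its chord. By additivity of winding numbers, the triangles and the convex hulls of the arcs cover the interior of $\Pi_0$. Thus $A-A_1\le\sum4l\eta_i$. Since $\Lambda(A,\rho)=L_*\le2A/\rho$, the length of $\Pi_1$ is at least
\[
\Lambda(A_1,\rho')\ge\frac{\rho}{\rho'}\min\Big(1,\frac{A_1}A\Big)L_*\ge(1-\delta^2)L_*-8\delta\sum\eta_i.
\]
Now insert, in each arc, a vertex at distance $\eta_i$ from the line of the chord. This adds length at least $\eta_i^2/2l$. As $\eta_i^2/2l-8\delta\eta_i\ge-32\delta^2l$, the new polygon has length at least $(1-C\delta^2)L_*$.

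\emph{Step 3: general paths.} Let $\Phi$ map $\{|\zeta|>1\}$ conformally onto the complement of $\enc(\gamma)$, fixing $\infty$. The range of $\gamma$ is locally connected, so $\Phi$ extends continuously to the unit circle \cite[Section 2.2]{Po}. It maps the circle into the range of $\gamma$.

As $s\downarrow1$, the sets enclosed by the curves $\Phi(\{|\zeta|=s\})$ decrease to $\enc(\gamma)$. By compactness, their inradii are eventually less than $\rho$. Apply Steps 1 and 2 with $s$ close to $1$. We obtain cyclically ordered points $\zeta_1,\dots,\zeta_n$ of the unit circle, with $n\le CL_*/l$ and
\begin{equation}\label{outer}
\sum_i|\Phi(\zeta_{i+1})-\Phi(\zeta_i)|\ge(1-C\delta^2)L_*.
\end{equation}

Choose a time at which $\gamma$ visits each $\Phi(\zeta_i)$. Chronological order defines a Hamiltonian cycle on the $\zeta_i$, drawn with chords of the unit circle. Each chord carries a subpath of $\gamma$.

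If two chords cross, then any two paths in $\enc(\gamma)$ joining the images of their ends must meet. This follows from the Jordan curve theorem, because the images under $\Phi$ of the four radial rays are disjoint arcs to infinity outside $\enc(\gamma)$.

A \emph{flip} replaces two crossing chords by the two non-crossing chords on the same ends that keep the cycle Hamiltonian. We perform a flip on the paths too, by cutting them at a common point and reconnecting the halves. This introduces two new cut times.

Any Hamiltonian cycle on $n$ points in convex position can be made free of crossings by $O(n)$ flips. This is a theorem of Oda and Watanabe \cite{OW}; see also \cite[Section 1]{FGR}. We have therefore cut $\gamma$ at $O(n)$ times into pieces that reassemble, each used once, into paths from $\Phi(\zeta_i)$ to $\Phi(\zeta_{i+1})$. By the triangle inequality, the polygon inscribed at the cut times has length at least the sum in \eqref{outer}.
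\end{proof}

\begin{proof}[Proof of Theorem \ref{tin}]
Put $\rho=rT$ and $L_*=\pi T(r+1/r)$. Then $L_*^2/2T-2\pi^2T=\frac{\pi^2}2(1/r-r)^2T$. By \eqref{norm}, it suffices to estimate the probability of
\[
E=\big\{|\enc(B)|\ge\pi T^2,\ \rin(B)<\rho\big\}.
\]

\emph{Upper bound.} Let $\delta=(T^{-1}\log(T/r))^{1/3}$, so that the claimed error is of order $\delta^2T/r^2$. We may assume that $\delta$ is smaller than a fixed constant, since the bound is trivial otherwise. On $E$, Lemma \ref{lins} gives an inscribed polygon with at most $n=\lceil C/(\delta r^2)\rceil$ vertices and length at least $(1-C\delta^2)L_*$.

Round its times to a grid of $\lceil(T/r)^{20}\rceil$ equally spaced times. Outside an event of probability $e^{-L_*^2/T}$, each vertex moves by at most $1/n$, so the length changes by at most $2$.

For fixed times, the length $L$ satisfies $L^2/2T\le\mathcal E$, where $2\mathcal E$ is $\chi^2$ with at most $2n$ degrees of freedom. We have $\PP(\mathcal E\ge x)\le x^ne^{1-x}$ for $x\ge1$. A union bound gives
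\[
\log\PP(E)\le-\frac{L_*^2}{2T}+\frac{C\delta^2T}{r^2}+Cn\log\frac Tr\le-\frac{L_*^2}{2T}+\frac{C\delta^2T}{r^2}.
\]

\emph{Lower bound.} Let $\eta=rT^{1/3}$. Let $S$ be the stadium of area $\pi T^2$ consisting of the points within $\rho-3\eta$ of a line segment. Let $h$ traverse the boundary of the $\eta$-neighbourhood of $S$ at constant speed, translated so that $h(0)=0$. Its length is $(1+O(T^{-2/3}))L_*$.

If $\sup|B-h|<\eta$, then $\enc(B)$ contains $S$ and lies in the $2\eta$-neighbourhood of $S$, so $E$ occurs. By the Cameron--Martin theorem, symmetry and the Brownian small ball estimate,
\[
\PP(E)\ge e^{-\frac12\int|\dot h|^2}\,\PP\big(\sup|B|<\eta\big)\ge\exp\big\{-L_*^2/2T-CT^{1/3}/r^2\big\}.
\]

It remains to treat $u=T-\rho\le T^{0.68}$. By monotonicity we may assume that $u\ge\sqrt T$. Since $u^2/T=o(T^{3/8})$, Proposition \ref{pexc} with $R=1$ reduces the claim to showing that, for $a=\pi T^2+O(T)$,
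\begin{equation}\label{small}
\log\PP\big(\A(B)\ge a,\ \rin(B)<\rho\big)=-2\pi^2T-2\pi^2u^2/T+O\big(\log T+u^3/T^2\big).
\end{equation}

\emph{Upper bound in \eqref{small}.} Suppose that $\rin(B)<\rho$. We claim that, for some $z$, the set $\{t:|B(t)-z|\le\rho\}$ lies in no open half of the time circle. If not, then
\[
U(z)=\int_0^T\big(\rho-|B(t)-z|\big)_+\,e^{2\pi it/T}\,dt
\]
has no zero in $\enc(B)$, and $U(B(t))$ is never a negative multiple of $e^{2\pi it/T}$. So $U\circ B$ winds once about the origin. This is impossible, because $U$ has a continuous logarithm on $\enc(B)$.

On $\mathcal M$ there are thus three distinct mesh times, with gaps at most $T/2$, whose positions lie in a disk of radius $\rho+1$. Take $\phi=\pi/2+\theta$ with $\theta=\pi u/2T$. By Lemmas \ref{ltri}(ii) and \ref{lpin}, the left side of \eqref{small} is at most
\[
C\log T-\frac{2\pi+4\theta}{T}\Big(\pi T^2-\frac{2\theta(\rho+1)^2}{\cos^2\theta}\Big).
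\]
Expanding in $u/T$ gives the upper bound.

\emph{Lower bound in \eqref{small}.} Put $u'=u+\sqrt T\log T$. Choose $\phi>\pi/2$ such that $RT=\rho-C_1u'^2/T$, where $C_1$ is a large constant. Use \eqref{twopin} with $t=T/2$ and $|\ell-2RT|\le1$. By Lemma \ref{lllt} and \eqref{ids}, the event that $\ell$ lies in this range, $\mathcal G$ holds, $|Z|\le\log T$ and $\A(B)\ge a$ has probability at least $T^{-C}e^{-v^2T/2}$. By \eqref{taylor}, this is the required size.

On this event, the rotated loop is within $Cu'$ of the circle with diameter $[0,\ell]$. So any enclosed disk of radius at least $\ell/2$ has its centre within $Cu'$ of the point $\ell/2$. Also $|{\rm Im}\,h(s)|\ge c\sigma(s)$. By \eqref{noise}, the loop meets the real axis only within $C\log^2T$ of $0$ and $\ell$. The real points beyond this distance on either side are not in $\enc(B)$. Hence
\[
\rin(B)\le\big((\ell/2+C\log^2T)^2+Cu'^2\big)^{1/2}\le RT+Cu'^2/T,
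\]
which is less than $\rho$ if $C_1$ is large.
\end{proof}

\section{Proof of Theorem \ref{tout}}

Let $D$ be the diameter of the range of $B$, and put
\[
\Pi=\frac{T\mu^{5/2}}{8\sqrt{2R(1-\phi\cot\phi)}}.
\]

\begin{prop}\label{pdiam}
Let $1+T^{-1/3+\epsilon}\le R\le M$, $a=\pi T^2+O(T)$ and $d=2RT+O(1/\mu)$. Then
\[
\PP\big(\A(B)\ge a,\ D\ge d\big)=\big(1+o(1)\big)\,\Pi\,e^{-\lambda a-\mu RT-\mu(d-2RT)}.
\]
\end{prop}

\begin{proof}
Note that $\mu\ge cT^{-1/3+\epsilon}$. Define
\[
\Sigma=\int_0^T\!\!\int_0^Te^{\mu(|B(s)-B(s')|-D)}\,ds\,ds'.
\]
On $\mathcal M$ we have $\Sigma\ge T^{-20}$, so it suffices to treat $E=\{\A(B)\ge a,\ D\ge d,\ \Sigma\ge T^{-20}\}$. Invariance under time shifts and \eqref{twopin} give
\begin{equation}\label{root}
\PP(E)=T\int_0^T\EE\Big[\frac{e^{\mu(|B(t)|-D)}}{\Sigma};E\Big]dt
=T\int_0^T\!\!\int_0^\infty q(t,\ell)\,Q_{t,\ell}\Big[e^{-\lambda\A(B)}\frac{e^{\mu(\ell-D)}}{\Sigma};E\Big]d\ell\,dt.
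\end{equation}

\emph{Step 1: the range of integration.} The values $\ell<d-\mu^{-1}\log^2T$ contribute at most $T^Ce^{-\log^2T}\PP(E)$. For other $\ell$, the $Q_{t,\ell}$-expectation is at most
\begin{equation}\label{dom}
T^{20}e^{-\lambda a}e^{\mu\min(\ell-d,0)}.
\end{equation}
In the formula for $q$, we have $k(y)\ge1+cy^2$ and $\lambda\ell^2\cot\phi\ge c\mu T$. By convexity and \eqref{ids}, also $\frac12\lambda\ell^2\cot\phi\ge\mu RT+\mu(\ell-2RT)$. We may therefore restrict \eqref{root} to the window
\[
|y|\le T^{-1/3},\qquad|\ell-d|\le\mu^{-1}\log^2T.
\]
The error, relative to the claimed answer, is smaller than every power of $T$. In the window,
\begin{equation}\label{qwin}
q(t,\ell)=\big(1+o(1)\big)\frac{\lambda^2RT^2}{2\sin^2\phi}\exp\Big\{-\mu RT-\mu(\ell-2RT)-\frac{\mu RTy^2}{\sin^2\phi}\Big\}.
\end{equation}
By \eqref{dom} and \eqref{qwin}, we may impose any very likely event in the $Q_{t,\ell}$-expectation. We impose $\mathcal G$ and $|Z|\le\log T$, in the notation of Lemma \ref{lllt}.

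\emph{Step 2: the two corners.} Let $b=\mu^{-2}\log^4T$. For $|s|\le b$, put
\[
\zeta_1(s)=-\mu\,{\rm Re}\,\beta'(s)-\mu^2|s|/2,\qquad \zeta_2(s)=\mu\,{\rm Re}\,\beta'(t+s)-\mu^2|s|/2.
\]
At the ends of each arc of $h$, the velocity along the chord is $\frac12\lambda\ell\cot(\phi\pm y)=\mu/2+O(T^{-1/3})$. The acceleration is $O(1/T)$. Hence, for $|s|,|s'|\le b$,
\[
\mu\big(|B(s)-B(t+s')|-\ell\big)=\zeta_1(s)+\zeta_2(s')+O\big(\mu bT^{-1/3}+\mu b^2/T\big),
\]
and the error is $o(1)$.

The point $h(s)$ is within $\ell/2-c\mu\sigma(s)$ of the midpoint of the chord. So by \eqref{noise}, any pair of times that is not within $b$ of $(0,t)$ or $(t,0)$ satisfies $\mu(|B(s)-B(s')|-\ell)\le-c\log^4T$.

Let $M_i=\max\zeta_i$ and $S_i=\int_{-b}^be^{\zeta_i}$. By \eqref{noise}, $S_i\ge T^{-C}$. We conclude that
\[
\mu(D-\ell)=M_1+M_2+o(1),\qquad \frac{e^{\mu(\ell-D)}}{\Sigma}=\frac{1+o(1)}{2S_1S_2}.
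\]
The variables $M_i$ and $S_i$ depend on neither $\ell$ nor $Z$.

\emph{Step 3: their law.} Replacing $\beta'$ by $\beta$ changes $\zeta_i$ by $o(1)$ uniformly. Consider the four pieces of $\beta$ of duration $b=o(T)$ that adjoin the times $0$ and $t$. By \eqref{levy}, their density with respect to four independent Brownian motions is bounded in $L^{3/2}$ and tends to $1$ in probability.

Under the Brownian law, the processes $\zeta_i(2s/\mu^2)$ are independent copies of $\zeta(s)=\sqrt2W(s)-|s|$ on $|s|\le\frac12\log^4T$, with $W$ a two-sided real Brownian motion. The maximum of $\zeta$ has an exponential tail. The ratio $\sup e^\zeta/\int e^\zeta$ has all moments bounded, uniformly in $T$. Indeed, cover the interval by unit subintervals. The ratio is at most the sum of the exponentials of the oscillations of $\zeta$ over those subintervals on which $\sup\zeta\ge0$.

On the whole line, this ratio has mean equal to the Pickands constant $\mathcal H_1=1$, by \cite[Theorem 1]{DY}. We may thus also impose the very likely conditions $M_i\le\frac14\log^2T$ and $e^{M_i}/S_i\le T$, which imply $\Sigma\ge T^{-20}$. On the imposed events, by uniform integrability,
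\begin{equation}\label{pick}
Q_{t,\ell}\Big[\frac{e^{M_1+M_2}}{2S_1S_2}\Big]=\big(1+o(1)\big)\,\frac12\Big(\frac{\mu^2}{2}\Big)^2.
\end{equation}

\emph{Step 4: integration.} Fix $t$ and $\beta'$ in \eqref{root}. The condition $D\ge d$ reads $\mu(\ell-d)\ge-M_1-M_2+o(1)$, uniformly in $Z$. The integral over $Z$ is given by \eqref{llt}. The integral of $e^{-\mu(\ell-d)}$ over $\ell$ is then $(1+o(1))e^{M_1+M_2}/\mu$. Average over $\beta'$ using \eqref{pick}, and integrate over $t$ using \eqref{qwin} and $dt=2\,dy/\lambda$. The resulting prefactor is
\[
T\cdot\frac{\lambda^2RT^2}{2\sin^2\phi}\cdot\frac{1}{\lambda\sqrt{2\pi V}}\cdot\frac1\mu\cdot\frac{\mu^4}{8}\cdot\frac2\lambda\sqrt{\frac{\pi\sin^2\phi}{\mu RT}}=\Pi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tout}]
By monotonicity, we may assume that $R\ge1+T^{-1/2}$. Put $P(a)=\PP(\A(B)\ge a,\ \rout(B)>RT)$. By Proposition \ref{pexc} and reflection symmetry, the probability that $|\enc(B)|\ge\pi T^2$ and $\rout(B)>RT$ lies between the two values
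\[
2P\big(\pi T^2-\kappa T\pm\eta T\big),
\]
up to an error $\exp\{-v^2T/2-cT^{3/8}\}$. Here $\eta>0$ is arbitrary. In view of \eqref{ids} and \eqref{norm}, it suffices to prove the following for $a=\pi T^2+O(T)$. The quantity $P(a)e^{\lambda a+\mu RT}$ lies between $T^{-C}$ and $T^C$, and it equals $(1+o(1))\Pi$ when $R\ge1+T^{-1/3+\epsilon}$.

Suppose that $\rout(B)>RT$ and $D<2RT-s$, where $s\le T^{1/3}$ is bounded away from zero. The circumscribed circle then meets the loop at the vertices of an acute triangle. Since its sides are less than $2RT-s$, its angles are at most $\pi/2-\sqrt{s/RT}$. On $\mathcal M$, rounding the three times to the mesh changes the angles and the circumradius by $O(T^{-1})$. Lemmas \ref{ltri}(iii) and \ref{lpin} give
\begin{equation}\label{three}
\PP\big(\A(B)\ge a,\ \rout(B)>RT,\ D<2RT-s\big)\le T^C\exp\Big\{-\lambda a-\mu RT-cT\mu^2\min\big(\sqrt{s/T},\mu\big)\Big\}.
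\end{equation}

Lemma \ref{lpin} with two times, together with \eqref{twocot}, bounds $\PP(\A(B)\ge a,\ D\ge2RT-1)$ by $T^Ce^{-\lambda a-\mu RT}$. With \eqref{three} for $s=1$, this gives the polynomial upper bound. The polynomial lower bound follows from \eqref{twopin} and Lemma \ref{lllt}, with $t=T/2$ and $2RT<\ell\le2RT+1$.

Finally, let $R\ge1+T^{-1/3+\epsilon}$, and take $s=\eta/\mu$. The last term in the exponent of \eqref{three} then has size at least $c\sqrt{\eta\mu^3T}\ge c\sqrt\eta\,T^{3\epsilon/2}$, so this event is negligible. Since $\rout(B)\ge D/2$, the value $P(a)$ lies asymptotically between the probabilities in Proposition \ref{pdiam} for $d=2RT\pm\eta/\mu$. Let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $R=1+u/T$ and $r=1-u/T$. By \eqref{taylor}, both $J(R)$ and $\frac{\pi^2}2(1/r-r)^2$ equal $(2\pi^2+o(1))u^2/T^2$. The error terms in the two theorems are $o(u^2/T)$; for the inradius, use the second estimate when $u\le T^{0.68}$ and the first otherwise. This proves the first assertion.

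Also $\phi\to\pi/2$, $R\to1$ and $\mu=(2\pi^2+o(1))u/T$. The prefactor in Theorem \ref{tout} is therefore asymptotic to
\[
\frac{T\,(2\pi^2u/T)^{5/2}}{8\sqrt2}=\frac{\pi^5}{2}\,\frac{u^{5/2}}{T^{3/2}}.\qedhere
\]
\end{proof}

\end{document}
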